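# A short proof that exact Hill shares are simultaneous guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Liu recently proved that indivisible bads can always be allocated so that every agent pays at most her exact Hill share, and that such an allocation can be found in $O(m^3)$ time. We give a short, self-contained proof of this theorem. For three or more agents, we run first-fit decreasing with fixed thresholds and count the items in three bags. For two agents, we find a cut by sliding a window along the sorted items. The proof does not assume the formula for the Hill share. It also improves the running time to $O(nm\log m)$ and extends to the smaller share that depends on the number of items.

## 1. Introduction

There are $n\ge2$ agents and a set $M$ of $m$ indivisible items. Agent $i$ has a nonnegative additive cost function $v_i$, normalized so that $v_i(M)=1$. Let $\alpha_i=\max_{e\in M}v_i(e)$. The *minimax share* of a cost function $v$ is

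$$\operatorname{MMS}_n(v)=\min_{(P_1,\dots,P_n)}\ \max_j v(P_j),$$

where the minimum is over partitions of the items into $n$ possibly empty bundles. The *exact Hill share* $\Delta_n(\alpha)$ is the supremum of $\operatorname{MMS}_n(v)$ over all normalized $v$, on any finite item set, whose largest item costs exactly $\alpha$. In particular, $\operatorname{MMS}_n(v_i)\le\Delta_n(\alpha_i)$.

**Theorem 1** (Li, Li and Liu [5]). *Every instance has a partition $(A_1,\dots,A_n)$ of $M$ with $v_i(A_i)\le\Delta_n(\alpha_i)$ for all $i$. Such a partition can be found in $O(m^3)$ time.*

As in [5], time counts arithmetic operations and comparisons.

### Previous work

Shares of this kind were introduced for goods by Hill [2]. For bads, Li, Moulin, Sun and Zhou [6] found a closed formula for $\Delta_n$. They proved that its monotone closure $\sup_{\beta\le\alpha}\Delta_n(\beta)$ can be guaranteed to all agents simultaneously. They also obtained the existence part of Theorem 1 for $n=2$, by cut-and-choose.

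To our knowledge, the proof in [5] is the only previous proof of Theorem 1. It runs a moving knife and recomputes all shares after each agent leaves. It uses:

- the formula of [6], including its upper bound, which is the hard direction, and its five ranges for two agents;
- a family of upper envelopes of that formula;
- two "tail domination" lemmas comparing the shares before and after a step, one for $n\ge4$ and one for $n=3$;
- a range-by-range estimate of the slack in the two-agent share, followed by two trimmed subset-sum dynamic programs.

### What is new

We prove Theorem 1 in full without these four ingredients. Beyond the definition of $\Delta_n$, we use only a lower bound given by two pigeonhole examples (Lemma 2). The proof then consists of two independent arguments, both new.

- For $n\ge3$, a count over three bags shows that a known greedy rule works with thresholds fixed at the start (Lemma 3). There is no induction and no two-agent base case.
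- For $n=2$, an explicit list of $O(m^2)$ cuts always contains one that works (Lemma 4). There is no dynamic program.

Sections 2–4 contain the whole proof and rely on no outside result. Section 5 derives the faster running time and the extension to a fixed number of items.

Several ideas are borrowed. The sorting reduction is due to Bouveret and Lemaître [1]. The greedy rule, and the idea of analyzing it through the last agent, are due to Huang and Lu [3], who adapted first-fit decreasing [4]. The expression in Lemma 2, and extremal examples of that kind, come from [6]. Viewing the two-agent problem as hitting a sufficiently wide interval follows [5].

## 2. Sorting and thresholds

If $m\le n$, give each agent at most one item. This takes $O(m)$ time and costs agent $i$ at most $\alpha_i\le\operatorname{MMS}_n(v_i)$. From now on assume $n<m$. We write $[r,s]=\{r,\dots,s\}$, which is empty if $r>s$.

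**Sorting.** We may assume that $M=[1,m]$ and that $v_i(1)\ge\dots\ge v_i(m)$ for every $i$. To see this, sort each agent's costs separately, which changes no share, and allocate the positions $1,\dots,m$. Then, for $r=m,\dots,1$, let the owner of position $r$ pick her cheapest remaining original item. There are $r$ items left when she picks, so she pays at most her $r$-th largest cost.

**Thresholds.** For an agent whose largest cost is $\alpha$, define

$$k=\Big\lfloor\frac{1-\alpha}{n\alpha}\Big\rfloor+1,\qquad d=\max\Big\{k\alpha,\ (k+1)\frac{1-\alpha}{nk}\Big\}.$$

We have $1\le k\le m$, because $0\le1-\alpha\le(m-1)\alpha$. Say that the agent *accepts* a set if it costs her at most $d$. In particular, she accepts every set of at most $k$ items.

**Lemma 2.** $d\le\Delta_n(\alpha)$.

*Proof.* Take $\lfloor1/\alpha\rfloor$ items of cost $\alpha$ and, if their total is below $1$, one more item carrying the remainder. Since $\lfloor1/\alpha\rfloor\ge n(k-1)+1$, every partition has a bundle with at least $k$ items of cost $\alpha$. Hence $\Delta_n(\alpha)\ge k\alpha$.

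Next take one item of cost $\alpha$ and $nk$ items of cost $\beta=(1-\alpha)/(nk)<\alpha$. Every partition has a bundle with at least $k+1$ items. Hence $\Delta_n(\alpha)\ge(k+1)\beta$. ∎

**Rescaling.** Each argument below examines a single agent. We rescale her cost function $v$ to $c=\frac{k+1}{d}\,v$. She then accepts a set $S$ exactly when $c(S)\le k+1$, and the two terms in the definition of $d$ give

$$c(1)\le1+\frac1k,\qquad c([2,m])\le nk.\tag{1}$$

## 3. Three or more agents

Perform the following round $n$ times.

> Start with an empty bag. Go through the unallocated items in the order $1,\dots,m$. Add an item to the bag whenever some remaining agent accepts the enlarged bag. At the end, give the bag to a remaining agent who accepts it, and remove that agent.

Some remaining agent accepts the bag at every moment, so the rule is well defined. By Lemma 2, every agent pays at most her Hill share. It remains to show that nothing is left over.

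**Lemma 3.** *If $n\ge3$, every item is allocated.*

*Proof.* Suppose that item $e$ is left over. Let $k$ and $c$ belong to the agent removed last, and put $p=c(e)$.

Let $B_j$ be the content of the bag in round $j$ at the moment when $e$ was refused. The sets $B_j$ are disjoint. Their items precede $e$, so each costs at least $p$. The last agent was present in every round, so

$$c(B_j)>k+1-p\qquad(j=1,\dots,n).\tag{2}$$

Since she accepts every set of at most $k$ items, we have $|B_j|\ge k$ for all $j$, and $B_1\supseteq[1,k]$.

Put $X=(B_1\setminus\{1\})\cup\{e\}$. The $n$ sets $X,B_2,\dots,B_n$ are disjoint subsets of $[2,m]$, so by (1) their total cost is at most $nk$. Together they contain at least $nk$ items, so $p\le1$. Then (2) gives $c(B_j)>k$ for all $j$. Discarding the sets $B_j$ with $j\ge4$ leaves

$$c(X)+c(B_2)+c(B_3)\le3k.\tag{3}$$

We apply (3) three times.

*First,* (1) and (2) give $c(X)=c(B_1)+p-c(1)>k-\frac1k$. Hence $3k>k-\frac1k+2(k+1-p)$, that is,

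$$p>1-\frac1{2k}.$$

*Second,* $X$ contains $[2,k]$ and $e$, so $c(X)\ge(k-1)c(k)+p$. Together with $c(B_2)>k+1-p$ and $c(B_3)>k$, this turns (3) into

$$(k-1)\,c(k)<k-1.$$

Therefore $k\ge2$ and $c(k)<1$. The items of $B_2$ and $B_3$ come after item $k$, so each costs less than $1$. Both sets cost more than $k$, so each has at least $k+1$ items.

*Third,* the sets in (3) thus contain at least $3k+2$ items, and so

$$3k\ \ge\ (3k+2)p\ >\ (3k+2)\Big(1-\frac1{2k}\Big)\ =\ 3k+\frac12-\frac1k\ \ge\ 3k.$$

This is a contradiction. ∎

## 4. Two agents

Two agents need a separate argument, because the threshold $d$ may be unattainable. For example, the costs $(15,8,8,8,8,8)/55$ have $d=30/55$ and minimax share $31/55$.

Agent 1 cuts the items into two bundles, and agent 2 chooses the one that is cheaper for her. Agent 2 pays at most $\frac12\le\operatorname{MMS}_2(v_2)\le\Delta_2(\alpha_2)$. So we only need a cut whose two bundles are both within agent 1's share.

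Let $k$ and $c$ belong to agent 1, and put

$$T=c([1,m]),\qquad D=\max\{k+1,\ \operatorname{MMS}_2(c)\}.$$

On the original scale, $D$ is $\max\{d,\operatorname{MMS}_2(v_1)\}$, which is at most $\Delta_2(\alpha_1)$. It therefore suffices to find a *good* set, meaning a set $S$ with

$$T-D\le c(S)\le D.$$

Let $b$ be the last item with $c(b)\ge c(2)/2$. Call the items in $[2,b]$ *large* and those in $[b+1,m]$ *small*. Item 1 is in neither class. For $0\le j\le b-1$, define *chain $j$* to be the following sequence of sets. First slide a window of $j$ large items from the cheap end to the costly end:

$$[b-j+1,\,b],\quad[b-j,\,b-1],\quad\dots,\quad[2,\,j+1].$$

Then add the small items $b+1,\dots,m$ to the last window, one at a time. The *candidates* are the set $[1,k]$ and all members of all chains.

**Lemma 4.** *Some candidate is good.*

*Proof.* By (1), $T\le2k+1+\frac1k$. So the interval of good costs has width

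$$W=2D-T\ge1-\frac1k.$$

Suppose that $[1,k]$ is not good. It costs at most $k+1\le D$, so its complement costs more than $D\ge k+1$. By (1), $c([2,k])<k-1$, which rules out $k=1$. If $k=2$, then $c(2)<1\le2W$. If $k\ge3$, then $c(2)\le c(1)\le\frac43\le2W$. In both cases $c(2)/2\le W$.

Two large items differ in cost by at most $c(2)/2$, and a small item costs less than $c(2)/2$. Hence each step along a chain raises the cost by an amount between $0$ and $W$.

Both bundles of a minimax partition for $c$ are good. Let $S$ be the one that does not contain item 1, and let $j$ be its number of large items. Among the subsets of $[2,m]$ with exactly $j$ large items, chain $j$ starts at a cheapest one and ends at a costliest one. So it starts at cost at most $c(S)\le D$ and ends at cost at least $c(S)\ge T-D$.

Consider the first member of this chain with cost at least $T-D$. Either it is the starting set, or its cost is less than $T-D+W=D$. In both cases it is good. ∎

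The interval of good costs is centered at $T/2$. Agent 1 therefore cuts off **a candidate whose cost is closest to $T/2$**, and this set is good. She never needs to compute $D$ or a minimax partition.

**Proof of Theorem 1.** Lemmas 2–4 show that the allocations above meet every share. It remains to bound the running time.

Sorting and computing the thresholds take $O(nm\log m)$ time. Picking the original items takes $O(nm)$ time, using one pointer into each sorted list. For $n\ge3$, we maintain each agent's cost for the bag and make at most $nm$ acceptance tests, each in $O(n)$ time. For $n=2$, there are $O(m^2)$ candidates. Each is a union of at most two intervals, so prefix sums give its cost in $O(1)$ time. Since $n<m$, the total is $O(m^3)$. ∎

## 5. Further consequences

Nothing in this section is needed for Theorem 1.

Applying Lemma 3 to $n$ identical agents gives $\operatorname{MMS}_n(v)\le d$. With Lemma 2, this reproves the formula of [6]: $\Delta_n(\alpha)=d$ for all $n\ge3$.

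The proof also gives a stronger theorem. Following [6], let $\Delta_n(\alpha;m)$ be the supremum of $\operatorname{MMS}_n(v)$ over normalized $v$ on exactly $m$ items with largest cost $\alpha$, where zero costs are allowed. Then $\Delta_n(\alpha;m)\le\Delta_n(\alpha)$, and the inequality can be strict. For example, $\Delta_3(\frac16;6)=\frac13$, whereas $\Delta_3(\frac16)=\frac5{12}$.

**Theorem 5.** *An allocation with $v_i(A_i)\le\Delta_n(\alpha_i;m)$ for all $i$ exists and can be found in $O(nm\log m)$ time.*

*Proof.* We have $\operatorname{MMS}_n(v_i)\le\Delta_n(\alpha_i;m)$. So the case $m\le n$, and the chooser when $n=2$, are handled as before.

*The share.* For each agent with $m\le nk$, lower the threshold from $d$ to $k\alpha$. The two examples in Lemma 2 use $\lceil1/\alpha\rceil\le m$ and $nk+1$ items respectively, and they can be padded with items of cost zero. So every threshold is now at most $\Delta_n(\alpha;m)$.

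Let $n\ge3$. The last agent still accepts every set of at most $k$ items, so a leftover item would force $m\ge nk+1$. Her threshold would then be unchanged. The proof of Lemma 3 uses only her threshold, so it gives the same contradiction.

Let $n=2$. If $m\le2k$, then $[1,k]$ and its complement each cost the cutter at most $k\alpha$. Otherwise use the cut of Section 4. Its bundles cost her at most $\max\{d,\operatorname{MMS}_2(v_1)\}\le\Delta_2(\alpha_1;m)$.

*The running time.* For $n=2$, costs are nondecreasing along each of the at most $m$ chains. Binary search finds the member of a chain with cost closest to $T/2$ in $O(\log m)$ time.

For $n\ge3$, let $B$ be the current bag. Consider the indices $r\in[1,m]$ such that $v_i(B)+v_i(r)$ is within the threshold of some remaining agent $i$. They form a possibly empty suffix of $[1,m]$, which binary search finds in $O(n\log m)$ time. Once the suffix is known, each acceptance test takes $O(1)$ time. It must be recomputed only at the start of a round or after an insertion, hence at most $n+m<2m$ times. The total time is $O(nm\log m)$. ∎
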